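\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short proof of sharp asymptotics]
{A short proof of sharp asymptotics in a fractional Sturm--Liouville problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sharp asymptotics for the Dirichlet eigenproblem with left and right
Riemann--Liouville derivatives were found by Chigansky and Kleptsyna, through
reduction to a system of integral and algebraic equations. This paper gives a
short, self-contained proof of their theorem in which no such system appears.
An elementary inequality places the $n$-th frequency between $\pi(n-1)$ and
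$\pi n$, and a single explicit solution on the half-line provides the boundary
layers at both endpoints. The asymptotics of the eigenvalues and the uniform
approximation of the eigenfunctions then follow from an orthogonal expansion.
\end{abstract}

\maketitle

\section{Introduction}

Sturm--Liouville problems with fractional derivatives can rarely be solved in
closed form. Their qualitative properties are accessible through variational
methods and compact integral operators, see e.g.\ \cite{JL}, \cite{KB}, and the
leading order of the spectrum is governed by the singular values of fractional
integration, \cite{D}. The second order term and the shape of the eigenfunctions
are harder to find, since they depend on how a nonlocal operator interacts with
the boundary.

We consider the problem
\begin{equation}\label{P}\tag{P}
\begin{aligned}
& D^\alpha_{1-}D^\alpha_{0+}f(x)=\lambda f(x),\quad x\in[0,1],\\
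& f(0)=f(1)=0,
\end{aligned}
\end{equation}
of order $\alpha\in(\frac12,1)$. Here, with the standard signs \cite{KST},
\[
D^\alpha_{0+}=\frac{d}{dx}I^{1-\alpha}_{0+},\qquad
D^\alpha_{1-}=-\frac{d}{dx}I^{1-\alpha}_{1-},
\]
and the Riemann--Liouville integrals are
\[
I^\beta_{0+}f(x)=\int_0^x\frac{(x-y)^{\beta-1}}{\Gamma(\beta)}f(y)\,dy,\qquad
I^\beta_{1-}f(x)=\int_x^1\frac{(y-x)^{\beta-1}}{\Gamma(\beta)}f(y)\,dy.
\]
As usual, $f$ is required to be continuous, and the two functions being
differentiated in \eqref{P} to be absolutely continuous.

Chigansky and Kleptsyna \cite{CK21} obtained the two-term asymptotics of the
eigenvalues of \eqref{P}, together with a uniform approximation of the
eigenfunctions. Their method originates in \cite{U}, was developed for the
fractional Brownian motion in \cite{CK18}, and has recently been extended to
equations of higher order in \cite{CKNR}. It characterises the Laplace transform
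of the unknown eigenfunction exactly, by means of an integro-algebraic system,
which is then solved asymptotically. Our purpose is to show that the whole
theorem of \cite{CK21} can be reached by a much shorter argument.

\section{Main result}

To state the theorem, put
\[
\omega=\frac\pi4(1-\alpha),\qquad \varphi=\frac{\pi}{2\alpha},
\]
and define $\gamma(t)>0$ and $\theta(t)\in((\alpha-1)\pi,0)$ by
\begin{equation}\label{polar}
\gamma(t)e^{i\theta(t)}=t^\alpha-e^{i\alpha\pi}t^{-\alpha},\qquad t>0.
\end{equation}
Further, let
\begin{equation}\label{W}
W(z)=e^{L(z)},\qquad L(z)=\frac1\pi\int_0^\infty\frac{\theta(t)}{t+z}\,dt,
\qquad z\in\mathbb C\setminus(-\infty,0],
\end{equation}
and
\begin{equation}\label{Ups}
\begin{aligned}
\Upsilon_0(t)&=\frac{\sqrt{2\alpha}}{\pi}\,\frac{W(t)}{t\gamma(t)}\,
\sin\big(\theta(t)-\alpha\pi\big),\\
\Upsilon_1(t)&=\frac{\sqrt{2\alpha}}{\pi}\,\frac{W(t)}{t\gamma(t)}\,
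t^\alpha(\cos\varphi-t\sin\varphi)\sin\theta(t).
\end{aligned}
\end{equation}

\begin{theorem}[cf.\ {\cite[Theorem 2.1]{CK21}}]\label{main}
Fix $\alpha\in(\frac12,1)$ and list the eigenvalues of \eqref{P}, with
multiplicities, as $\lambda_1\le\lambda_2\le\cdots$.

\medskip\noindent
{\rm(a)} The frequencies $\rho_n=\lambda_n^{1/(2\alpha)}$ satisfy
\begin{equation}\label{rho}
\rho_n=\pi n+\frac\pi2\Big(1-\frac1\alpha\Big)+O(n^{-2\alpha}),\qquad n\to\infty.
\end{equation}

\noindent
{\rm(b)} Normalised in $L^2(0,1)$ and taken with suitable signs, the
eigenfunctions have the form
\begin{multline}\label{fn}
f_n(x)=\sqrt2\sin\Big(\rho_nx+\frac\pi4(1-\alpha)\Big)
+\int_0^\infty\Upsilon_0(t)e^{-\rho_ntx}\,dt\\
+(-1)^n\int_0^\infty\Upsilon_1(t)e^{-\rho_nt(1-x)}\,dt+r_n(x)n^{-1},
\qquad x\in[0,1],
\end{multline}
with $\sup_n\|r_n\|_\infty<\infty$.
\end{theorem}

We add three comments on the statement and the proof.

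\medskip
a) The functions \eqref{Ups} are exactly those of \cite{CK21}. There $\theta$,
$\gamma$ and $W(t)$ are denoted by $\theta_0$, $\gamma_0$ and $X_{c0}(-t)$, and
$\cos\varphi-t\sin\varphi$ is written as $(b_\alpha-t)/\sqrt{b_\alpha^2+1}$ with
$b_\alpha=\cot\varphi$. Since $2\alpha>1$, the remainder in \eqref{rho} is smaller
than the $O(n^{-1})$ of \cite{CK21}. The proof also gives
$\pi(n-1)<\rho_n<\pi n$ for every $n\ge1$, so all the eigenvalues are simple.

\medskip
b) The proof in \cite{CK21} passes through two coupled Hilbert boundary value
problems, a contraction estimate for the resulting integral equations, a fixed
point argument for the frequency, inversion of the Laplace transform of the
eigenfunction, and calibration of the index $n$ against the case $\alpha=1$.
For the details of several of these steps it refers to \cite{CK18}. All of them
are avoided below. We keep only the explicit function $W$, and prove what we need
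about it in Lemma~\ref{lem-W}. Nothing beyond textbook analysis is assumed.

\medskip
c) Asymptotics of the same type are known for the fractional Laplacian on an
interval, \cite{KKMS}, \cite{K12}, \cite{Z}. They do not cover \eqref{P}. The
fractional Laplacian commutes with the reflection $x\mapsto1-x$, whereas the two
endpoints in \eqref{P} contribute different phase shifts and different boundary
layers.

\section{Proof of Theorem \ref{main}}

Approximate eigenfunctions were built from half-line solutions for the
fractional Laplacian by Kulczycki, Kwa\'snicki, Ma\l{}ecki and St\'os \cite{KKMS}
and by Kwa\'snicki \cite{K12}. The function $F_0$ below is, up to a constant
factor, the half-line eigenfunction of \cite{K11}. Closest to our argument is that
of Zhang \cite[Section~3]{Z}, also for the fractional Laplacian. He separates the
eigenvalues by two-sided bounds, and improves a first $L^2$ estimate by integrating
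by parts against a residual of bounded variation. We use both devices. The
two-sided bounds for that operator are due to DeBlassie, Chen--Song and Nazarov;
see \cite{KW}, where simplicity of the spectrum is deduced from them. Our proof of
their analogue for \eqref{P} uses Jensen's inequality, as was done for the upper
bound in \cite{KLS}.

The present proof owes its brevity to three further observations. The same
inequality yields the lower bound too. The solution at the right endpoint is
obtained from the one at the left endpoint by differentiation. Finally, when
\eqref{P} is written as a pair of integral relations, the boundary layers can
simply be added, without cut-off functions, and the residuals are explicit.

\subsection{Conventions and notations}

Complex powers take their principal values, and
$\widehat F(z)=\int_0^\infty e^{-zx}F(x)\,dx$. Constants $C$, and those implied by
$O(\cdot)$, depend only on $\alpha$. The inner product and the norm of $L^2(0,1)$
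are $\ip{\cdot}{\cdot}$ and $\|\cdot\|$. For functions on $[0,1]$ we also use
\[
\|p\|_{BV}=\|p\|_\infty+\operatorname{Var}_{[0,1]}p,\qquad
\|h\|_*=\max_{0\le x\le1}\Big|\int_0^xh(y)\,dy\Big|\le\|h\|.
\]
Integration by parts gives
\begin{equation}\label{parts}
|\ip ph|\le\|p\|_{BV}\|h\|_*.
\end{equation}

Write $J=I^\alpha_{0+}$, so that $J^*=I^\alpha_{1-}$, and let
\[
\kappa(x)=x^{\alpha-1}/\Gamma(\alpha),\qquad w(x)=\kappa(1-x).
\]
As $\alpha>\frac12$, both functions belong to $L^2(0,1)$. Hence $J$ is
Hilbert--Schmidt, and for $g\in L^2(0,1)$ the function $Jg$ is continuous, with
\begin{equation}\label{J}
\|Jg\|_\infty\le\|w\|\,\|g\|,\qquad Jg(0)=0,\qquad Jg(1)=\ip gw .
\end{equation}

\subsection{A brief preview}

The numbers $\rho_n^{-\alpha}$ are the singular values of $J$ restricted to the
orthogonal complement $w^\perp$ (Lemma~\ref{lem-svd}). Each interval
$(\pi(n-1),\pi n)$ contains exactly one frequency, namely $\rho_n$
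(Lemma~\ref{lem-bracket}). It also contains the expected value
\begin{equation}\label{mu}
\mu_n=\pi n+\frac\pi2-\varphi .
\end{equation}
Using an explicit solution on the half-line (Lemma~\ref{lem-half}), we check that
the main part of \eqref{fn}, with $\mu_n$ in place of $\rho_n$, solves the problem
up to small residuals (Lemma~\ref{lem-approx}). Since all the other frequencies
stay away from $\mu_n$, its expansion in the eigenfunctions is dominated by the
$n$-th term.

\subsection{Location of the spectrum}

We begin with the integral form of the problem, cf.\ \cite{KB}.

\begin{lemma}\label{lem-svd}
The eigenvalues of \eqref{P} are positive and tend to infinity, and the
eigenfunctions $f_k$ can be chosen to form a real orthonormal basis of $L^2(0,1)$.
There is an orthonormal basis $(g_k)$ of $w^\perp$ such that
\begin{equation}\label{svd}
Jg_k=\rho_k^{-\alpha}f_k,\qquad k\ge1.
\end{equation}
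\end{lemma}

\begin{proof}
A continuous $f$ satisfies the equation in \eqref{P} if and only if
\[
I^{1-\alpha}_{0+}f(x)=\int_0^xh(y)\,dy,\qquad
I^{1-\alpha}_{1-}h(x)=\lambda\int_x^1f(y)\,dy+c
\]
for some $h\in L^1(0,1)$ and some constant $c$. Fractional integrals are injective
and form a semigroup, and $I^{1-\alpha}_{1-}w=1$. So these relations are equivalent
to
\[
f=Jh,\qquad h=\lambda J^*f+cw.
\]
In particular $h\in L^2(0,1)$, and by \eqref{J} the boundary conditions amount to
$h\perp w$. Let $\Pi$ be the orthogonal projection onto $w^\perp$ and $T=J\Pi$.
We have shown that \eqref{P} is equivalent to $f=\lambda TT^*f$.

The operator $T$ is compact and its kernel is spanned by $w$. Its adjoint is
injective: if $J^*f=cw$, then applying $I^{1-\alpha}_{1-}$ gives $\int_x^1f=c$ for
all $x$, whence $f=0$. The assertion is now the singular value decomposition
of~$T$.
\end{proof}

\begin{lemma}\label{lem-bracket}
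For every $n\ge1$, $\ \rho_n<\pi n<\rho_{n+1}$.
\end{lemma}

\begin{proof}
Both bounds come from the inequality
\begin{equation}\label{interp}
\|I^\beta_{0+}h'\|<\|h\|^\beta\|h'\|^{1-\beta},\qquad
0\ne h\in H^1_0(0,1),\quad 0<\beta<1.
\end{equation}
To prove it, extend $h$ by zero and let $\mathcal Fh$ be its Fourier transform.
The transform of $e^{-\epsilon x}x^{\beta-1}\mathbf 1_{\{x>0\}}/\Gamma(\beta)$ is
$(\epsilon+i\xi)^{-\beta}$, of modulus at most $|\xi|^{-\beta}$. Convolving this
kernel with $h'$, applying Plancherel's theorem and letting $\epsilon\downarrow0$,
we get
\[
\|I^\beta_{0+}h'\|^2\le\frac1{2\pi}\int_{\mathbb R}|\xi|^{2-2\beta}
|\mathcal Fh(\xi)|^2d\xi<\|h\|^{2\beta}\|h'\|^{2-2\beta}.
\]
The last step is Jensen's inequality for the strictly concave function
$s\mapsto s^{1-\beta}$.

If $h$ is a linear combination of $\sin\pi x,\dots,\sin\pi nx$ and
$g=I^{1-\alpha}_{0+}h'$, then $Jg=h$, and $g\perp w$ by \eqref{J}. Choose such an
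$h\ne0$ with $g\perp g_1,\dots,g_{n-1}$. By \eqref{svd} and \eqref{interp},
\[
\rho_n^\alpha\|h\|\le\|g\|<\|h\|^{1-\alpha}\|h'\|^\alpha\le(\pi n)^\alpha\|h\|.
\]

Next choose $g\ne0$ in the span of $g_1,\dots,g_{n+1}$, orthogonal to $\cos\pi kx$
for $0\le k<n$. Its cosine series shows that $h(x)=\int_0^xg$ belongs to
$H_0^1(0,1)$ and $\|h\|\le\|g\|/(\pi n)$. Therefore
\[
\rho_{n+1}^{-\alpha}\|g\|\le\|Jg\|<\|h\|^\alpha\|g\|^{1-\alpha}
\le(\pi n)^{-\alpha}\|g\|.\qedhere
\]
\end{proof}

\subsection{Solutions on the half-line}

The function $\theta$ is bounded and is $O(t^{-2\alpha})$ at infinity, hence
integrable. Thus $W$ is holomorphic and has no zeros in its domain, and
$W(\bar z)=\overline{W(z)}$. Directly from \eqref{polar},
\begin{equation}\label{theta}
\begin{gathered}
\theta(t)+\theta(1/t)=(\alpha-1)\pi,\\
\sin\big(\theta(t)-\alpha\pi\big)=t^{2\alpha}\sin\theta(t)
=-\frac{t^\alpha\sin\alpha\pi}{\gamma(t)}.
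\end{gathered}
\end{equation}
The constants in the theorem come from the following lemma, cf.\
\cite[Lemma 3.3]{CK21}.

\begin{lemma}\label{lem-W}
The function $W$ satisfies
\begin{align}
W(z)&=1+z^{-1}\cot\varphi+o(|z|^{-1}), && z\to\infty,\ \Re z\ge0,\label{W1}\\
W(z)&=z^{1-\alpha}W(1/z), && z\notin(-\infty,0],\label{W2}\\
W(z)W(-z)&=\frac{1-(-iz)^{-2\alpha}}{1+z^{-2}}, && \Im z>0,\label{W3}
\end{align}
and $W(i)=\sqrt\alpha\,e^{i\omega}$.
\end{lemma}

\begin{proof}
For $\Re z\ge0$ we have $|z/(t+z)|\le1$, so $zL(z)\to\frac1\pi\int_0^\infty\theta$
by dominated convergence. The formula
\[
\int_0^\infty\log(1+\zeta t^{-2\alpha})\,dt
=2\alpha\int_0^\infty\frac{\zeta\,dt}{\zeta+t^{2\alpha}}
=\frac{\pi\zeta^{1/(2\alpha)}}{\sin\varphi}
\]
holds for $\zeta>0$ by partial integration and Euler's beta integral, and extends
analytically to $\Re\zeta>0$. Its imaginary part at $\zeta=e^{i(\alpha-1)\pi}$ reads
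$\int_0^\infty\theta=\pi\cot\varphi$. This proves \eqref{W1}.

The substitution $t\mapsto1/t$ and \eqref{theta} give
\[
\frac d{dz}\big(L(z)-L(1/z)\big)
=-\frac1\pi\int_0^\infty\frac{\theta(t)+\theta(1/t)}{(t+z)^2}\,dt=\frac{1-\alpha}z .
\]
Integrating from $z=1$, we get $L(z)-L(1/z)=(1-\alpha)\log z$. This proves
\eqref{W2}, and at $z=i$ it gives $\Im L(i)=\omega$.

Let $m(z)$ be the right hand side of \eqref{W3}. In the simply connected set
$\{\Im z\ge0,\ z\ne0\}$ its numerator and denominator vanish only at $z=i$, where
the singularity is removable and $m(i)=\alpha$. So $\log m$ has a branch there which
is $O(|z|^{-2\alpha})$ at infinity and grows logarithmically at the origin. By
\eqref{polar}, $\Im\log m(\pm t)=\pm\theta(t)$ for $t>0$. For $\Im z>0$, the Cauchy
integral of $\log m$ over $\mathbb R$ equals $\log m(z)$ at $z$ and vanishes at
$\bar z$. Adding the conjugate of the second identity to the first, we obtain
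\[
\log m(z)=\frac1\pi\int_{\mathbb R}\frac{\Im\log m(t)}{t-z}\,dt=L(-z)+L(z).
\]
This proves \eqref{W3}, and at $z=i$ it gives $|W(i)|^2=\alpha$.
\end{proof}

Since $\theta<0$, \eqref{W2} implies $0<W(t)\le\min(1,t^{1-\alpha})$ for $t>0$. Also
$\gamma(t)^2\ge t^{2\alpha}+t^{-2\alpha}$, because $\cos\alpha\pi<0$. Hence, by
\eqref{theta},
\begin{equation}\label{Upsbound}
|\Upsilon_0(t)|\le C\min(t^{2\alpha},t^{-1-\alpha}),\qquad
\Upsilon_1(t)=(\cos\varphi-t\sin\varphi)\,t^{-\alpha}\Upsilon_0(t).
\end{equation}
In particular, $\Upsilon_0$ and $\Upsilon_1$ are integrable. For $j=0,1$ and $x>0$
define
\begin{align*}
A_j(x)&=\int_0^\infty(\cos\varphi-t\sin\varphi)^j\,\Upsilon_0(t)e^{-tx}\,dt,\\
B_j(x)&=\int_0^\infty(\cos\varphi-t\sin\varphi)^j\,t^{-\alpha}\Upsilon_0(t)e^{-tx}\,dt,
\end{align*}
so that $A_0$ and $B_1$ are the boundary layers in \eqref{fn}. By \eqref{Upsbound},
\begin{equation}\label{ABbound}
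|A_j(x)|\le C\min(x^{\alpha-1},x^{-1-2\alpha}),\qquad
|B_j(x)|\le C\min(1,x^{-1-\alpha}).
\end{equation}
Thus all four functions belong to $L^1(0,\infty)\cap L^2(0,\infty)$. Moreover,
\eqref{Upsbound} shows that $A_0$, $B_0$, $B_0'$ and $B_1$ are bounded and
continuous on $[0,\infty)$. As $\widehat\kappa(t)=t^{-\alpha}$, Fubini's theorem gives
\begin{equation}\label{BA}
B_j(x)=\int_x^\infty\kappa(y-x)A_j(y)\,dy.
\end{equation}
Now add the oscillating parts:
\[
F_j(x)=\sqrt2\sin(x+j\varphi+\omega)+A_j(x),\qquad
G_j(x)=\sqrt2\cos(x+j\varphi-\omega)+B_j(x).
\]

\begin{lemma}\label{lem-half}
On the half-line $x>0$,
\[
F_0=I^\alpha_{0+}G_0,\qquad
F_1=I^\alpha_{0+}G_1+\sqrt{2\alpha}\,(\sin\varphi)\,\kappa,
\]
and $G_1(0)=0$.
\end{lemma}

\begin{proof}
We claim that $\widehat F_0(z)=E(z)$ and $\widehat G_0(z)=z^\alpha E(z)$ for $z>0$,
where
\[
E(z)=\frac{\sqrt{2\alpha}\,z^{1-\alpha}}{(1+z^2)W(z)},\qquad
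z\in\mathbb C\setminus(-\infty,0].
\]
Clearly $E(\bar z)=\overline{E(z)}$, and by \eqref{W3}
\begin{equation}\label{E2}
E(z)=\frac{\sqrt{2\alpha}\,z^{-1-\alpha}W(-z)}{1-(-iz)^{-2\alpha}},\qquad\Im z>0.
\end{equation}
Apply \eqref{W1} and \eqref{W2} to the definition of $E$ when $\Re z\ge0$, and to
\eqref{E2} when $\Re z<0$. It follows that $E$ is bounded near the origin and is
$O(|z|^{-1-\alpha})$ at infinity, uniformly in $\arg z$. Formula \eqref{E2} also
gives the continuous boundary values
\[
E(-t+i0)=-\sqrt{2\alpha}\,\frac{W(t)}{t\gamma(t)}\,e^{i(\theta(t)-\alpha\pi)},
\qquad t>0.
\]
Let $\Phi(z)$ be either $E(z)$ or $z^\alpha E(z)$. Its only poles are simple ones at
$\pm i$, so Cauchy's formula on a keyhole contour around the negative semi-axis yields
\[
\Phi(z)=\frac{r}{z-i}+\frac{\bar r}{z+i}
-\frac1\pi\int_0^\infty\frac{\Im\Phi(-t+i0)}{t+z}\,dt,
\qquad r=\operatorname*{Res}_{z=i}\Phi(z).
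\]
By \eqref{Ups} and \eqref{theta}, the density $-\frac1\pi\Im\Phi(-t+i0)$ equals
$\Upsilon_0(t)$ in the first case and $t^{-\alpha}\Upsilon_0(t)$ in the second. So the
last term is $\widehat A_0(z)$ or $\widehat B_0(z)$. The value of $W(i)$ gives
$r=\sqrt2e^{i\psi}/(2i)$, with $\psi=\omega$ in the first case and
$\psi=\omega+\frac{\alpha\pi}2=\frac\pi2-\omega$ in the second. The first two terms
therefore form the Laplace transform of $\sqrt2\sin(x+\psi)$, and the claim follows.

Thus $\widehat F_0=\widehat\kappa\,\widehat G_0$, that is, $F_0=I^\alpha_{0+}G_0$.
Since $G_0'$ is bounded and continuous,
$z\widehat G_0(z)=G_0(0)+G_0'(0)z^{-1}+o(z^{-1})$ as $z\to+\infty$. On the other
hand, $z^{1+\alpha}E(z)=\sqrt{2\alpha}\,(1-z^{-1}\cot\varphi)+o(z^{-1})$ by
\eqref{W1}. Hence
\[
G_0(0)=\sqrt{2\alpha},\qquad G_0'(0)=-\sqrt{2\alpha}\cot\varphi .
\]
Differentiating the convolution gives $F_0'=I^\alpha_{0+}G_0'+G_0(0)\kappa$. The two
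remaining assertions follow, because
\[
F_1=F_0\cos\varphi+F_0'\sin\varphi,\qquad G_1=G_0\cos\varphi+G_0'\sin\varphi.\qedhere
\]
\end{proof}

\subsection{Approximate eigenfunctions}

With $\mu_n$ as in \eqref{mu}, let
\begin{equation}\label{u}
u_n(x)=\sqrt2\sin(\mu_nx+\omega)+A_0(\mu_nx)+(-1)^nB_1\big(\mu_n(1-x)\big),
\qquad x\in[0,1].
\end{equation}

\begin{lemma}\label{lem-approx}
There are functions $v_n\in w^\perp$ and constants $c_n$ such that
\begin{equation}\label{system}
u_n=\mu_n^\alpha Jv_n+p_n,\qquad v_n=\mu_n^\alpha J^*u_n+c_nw+q_n,
\end{equation}
where
\begin{equation}\label{resid}
\|p_n\|_{BV}+\|q_n\|_{BV}\le Cn^{-1-\alpha}.
\end{equation}
In addition,
\begin{equation}\label{norms}
\|u_n\|_\infty\le C,\qquad\|u_n\|=1+O(n^{-1}),\qquad\|u_n\|_*+\|v_n\|_*\le Cn^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\mu=\mu_n$, $\sigma=(-1)^n$ and $x'=1-x$. As $\mu+\varphi=\pi n+\frac\pi2$,
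\[
\sin(\mu x+\omega)=\sigma\cos(\mu x'+\varphi-\omega),\qquad
\cos(\mu x-\omega)=\sigma\sin(\mu x'+\varphi+\omega).
\]
Consequently $u_n$, and the function $v\in L^2(0,1)$ defined in the second line
below, can each be written in two ways:
\begin{alignat*}{2}
u_n(x)&=F_0(\mu x)+\sigma B_1(\mu x')&&=\sigma G_1(\mu x')+A_0(\mu x),\\
v(x)&=G_0(\mu x)+\sigma A_1(\mu x')&&=\sigma F_1(\mu x')+B_0(\mu x).
\end{alignat*}
Rescaling \eqref{BA} and splitting the integral at $1$, we get
\[
B_j(\mu x)=\mu^\alpha\int_x^1\kappa(y-x)A_j(\mu y)\,dy+R_j(x),\qquad
R_j(x):=\mu^\alpha\int_1^\infty\kappa(y-x)A_j(\mu y)\,dy.
\]
Apply $\mu^\alpha J$ to the first expression for $v$, and $\mu^\alpha J^*$ to the
second expression for $u_n$. The reflection $x\mapsto x'$ interchanges $J$ and $J^*$,
so Lemma~\ref{lem-half} and the last display give
\begin{equation}\label{exact}
\begin{aligned}
\mu^\alpha Jv(x)&=u_n(x)-\sigma R_1(x'),\\
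\mu^\alpha J^*u_n(x)&=v(x)-\sigma\sqrt{2\alpha}\,(\sin\varphi)\,\mu^{\alpha-1}w(x)-R_0(x).
\end{aligned}
\end{equation}
For $y>1$ the function $x\mapsto\kappa(y-x)$ is positive and increasing on $[0,1]$,
so its $BV$ norm is at most $2\kappa(y-1)$. Hence, by \eqref{ABbound},
\[
\|R_j\|_{BV}\le C\mu^{-1-\alpha}\int_1^\infty(y-1)^{\alpha-1}y^{-1-2\alpha}\,dy
\le Cn^{-1-\alpha}.
\]

It remains to project $v$ onto $w^\perp$. Since $G_1(0)=0$, we have
$u_n(1)=A_0(\mu)$, and the first line of \eqref{exact} at $x=1$ becomes
\[
\mu^\alpha\ip vw=A_0(\mu)-\sigma R_1(0)=O(n^{-1-\alpha}).
\]
Put $\eta=\ip vw/\|w\|^2$ and $v_n=v-\eta w$. Then \eqref{system} holds with
\[
p_n(x)=\sigma R_1(x')+\mu^\alpha\eta\,Jw(x),\qquad q_n=R_0.
\]
The function $Jw(x)=\int_0^x\kappa(y)w(x-y)\,dy$ is bounded and increasing, and
\eqref{resid} follows.

Finally, $u_n$ and $v_n$ differ from $\sqrt2\sin(\mu x+\omega)$ and
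$\sqrt2\cos(\mu x-\omega)$ by functions of norm $O(n^{-1})$ in $L^1(0,1)$. For $u_n$
the difference is also uniformly bounded. This implies \eqref{norms}.
\end{proof}

\subsection{Asymptotic analysis}

Choose the sign of each pair $(f_n,g_n)$ so that $\ip{u_n}{f_n}\ge0$. For a given $n$,
which is suppressed in the notation, put
\[
a_k=\ip{u_n}{f_k},\quad b_k=\ip{v_n}{g_k},\quad s_k=(\mu_n/\rho_k)^\alpha,\quad
\varepsilon_k=|\ip{p_n}{f_k}|+|\ip{q_n}{g_k}|.
\]
By \eqref{svd} and \eqref{system},
\begin{equation}\label{coef}
a_k-s_kb_k=\ip{p_n}{f_k},\qquad b_k-s_ka_k=\ip{q_n}{g_k},
\end{equation}
and the triangle inequality gives
\begin{equation}\label{key}
|1-s_k|\,\big(|a_k|+|b_k|\big)\le\varepsilon_k .
\end{equation}

We have $\mu_n=\pi n-\delta$ with $\delta=\varphi-\frac\pi2\in(0,\frac\pi2)$. Thus
Lemma~\ref{lem-bracket} implies $|\rho_k-\mu_n|\ge\delta|k-n|$ and, by the mean value
theorem,
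\[
|\rho_k^\alpha-\mu_n^\alpha|\ge\alpha\delta\,|k-n|\,\big(\pi\max(k,n)\big)^{\alpha-1}.
\]
Substituting this into \eqref{key}, and using $\rho_k<\pi k$ and
$\max(k,n)\le(n+1)|k-n|$, we obtain
\begin{equation}\label{off}
|a_k|+|b_k|\le C\rho_k^\alpha\,\frac{\max(k,n)^{1-\alpha}}{|k-n|}\,\varepsilon_k
\le Cn\,\varepsilon_k,\qquad k\ne n.
\end{equation}
We use this estimate twice, the first time to get rough bounds on the eigenfunctions.

\begin{lemma}\label{lem-rough}
As $n\to\infty$, $a_n\to1$ and $b_n\to1$. For all $n\ge1$,
\[
\|f_n\|_\infty\le C,\qquad\|f_n\|_*+\|g_n\|_*\le Cn^{-\alpha}.
\]
\end{lemma}

\begin{proof}
By \eqref{off}, Parseval's identity and \eqref{resid},
\begin{equation}\label{L2}
\|u_n-a_nf_n\|+\|v_n-b_ng_n\|\le Cn\big(\|p_n\|+\|q_n\|\big)\le Cn^{-\alpha}.
\end{equation}
Since $\|u_n\|\to1$ and $a_n\ge0$, it follows that $a_n\to1$. Lemma~\ref{lem-bracket}
gives $s_n\to1$, and then $b_n\to1$ by \eqref{coef}. For large $n$, the bound on
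$\|f_n\|_*+\|g_n\|_*$ now follows from \eqref{L2} and \eqref{norms}. Next, by
\eqref{svd} and \eqref{system},
\begin{equation}\label{diff}
u_n-s_nb_nf_n=p_n+\mu_n^\alpha J(v_n-b_ng_n).
\end{equation}
The right hand side is uniformly bounded, by \eqref{resid}, \eqref{J} and \eqref{L2}.
So is $u_n$, and hence so is $f_n$ for large $n$. The finitely many remaining $n$ are
covered by increasing $C$.
\end{proof}

Combining this lemma with \eqref{parts} and \eqref{resid}, we get
\begin{equation}\label{eps}
\varepsilon_k\le Cn^{-1-\alpha}k^{-\alpha},\qquad k,n\ge1.
\end{equation}

\subsubsection{Eigenvalues}
Take $k=n$ in \eqref{key} and \eqref{eps}. As $a_n\to1$, we obtain
$(\mu_n/\rho_n)^\alpha=1+O(n^{-1-2\alpha})$. Hence $\rho_n=\mu_n+O(n^{-2\alpha})$, which
is \eqref{rho}.

\subsubsection{Eigenfunctions}
Let $k\ne n$ and $d=|k-n|$. Since $\max(k,n)^{1-\alpha}\le k^{1-\alpha}+d^{1-\alpha}$,
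the first inequality in \eqref{off} and \eqref{eps} give
\[
s_k|b_k|\le\frac Cn\big(k^{1-2\alpha}d^{-1}+k^{-\alpha}d^{-\alpha}\big)
\le\frac{2C}n\min(k,d)^{-2\alpha}.
\]
The last term in \eqref{diff} equals $\sum_{k\ne n}s_kb_kf_k$, and this series converges
uniformly by \eqref{J}. The $f_k$ are uniformly bounded and $2\alpha>1$, so
\[
\|u_n-s_nb_nf_n\|_\infty\le\|p_n\|_\infty
+\frac Cn\sum_{k\ne n}\big(k^{-2\alpha}+|k-n|^{-2\alpha}\big)=O(n^{-1}).
\]
Comparing the $L^2$ norms gives $|s_nb_n|=\|u_n\|+O(n^{-1})=1+O(n^{-1})$. As $s_nb_n>0$
for large $n$, we conclude that
\[
\|f_n-u_n\|_\infty=O(n^{-1}).
\]

Finally, replace $\mu_n$ by $\rho_n$ in \eqref{u}. The sine changes by at most
$|\rho_n-\mu_n|$. For the boundary layers we use the integrability of $\Upsilon_0$ and
$\Upsilon_1$ and the bound
\[
\sup_{y\ge0}|e^{-\rho_ny}-e^{-\mu_ny}|\le\frac{|\rho_n-\mu_n|}{\min(\rho_n,\mu_n)}.
\]
By \eqref{rho}, the total change is $O(n^{-2\alpha})$, uniformly on $[0,1]$. This proves
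\eqref{fn} and completes the proof of Theorem~\ref{main}. \qed

\section{Conclusions}

The sharp asymptotics \eqref{rho} and \eqref{fn} do not require an exact
representation of the eigenfunctions. It is enough to have one explicit solution on
the half-line and the bounds $\pi(n-1)<\rho_n<\pi n$, which supply both the correct
enumeration and the spectral gaps. The interaction between the two endpoints, which in
\cite{CK21} is described by a system of integral equations, enters only through the
explicit tails $R_0$ and $R_1$, and these are small enough to be treated as errors.

\end{document}
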